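\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\SLOst}{SLO$^\ast$}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tp}{\mathcal{T}_{\unrhd\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\da}{^{\downarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dep}{dep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Faber-Krahn Type Inequalities for the Heat Kernel on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B{\i}y{\i}ko\u{g}lu and Leydold proved that a spiral-like tree has the
lowest first Dirichlet eigenvalue among all trees with a given degree
sequence. We show that this tree is extremal in a much stronger sense. It
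is the unique tree that maximizes the heat content at any given time, and
the unique tree that minimizes the Dirichlet determinant or the first
eigenvalue of the $p$-Laplacian. If its first eigenvalue is at least $1$,
as it is when all interior degrees are at least $5$, then it also maximizes
the heat trace at every time. Finally we settle a conjecture of Zhang,
Zhang and Zhang on unicyclic graphs: two of its three parts are true and
the third is false.
\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space the Faber-Krahn inequality is the long-time limit of
stronger statements. Among domains of given volume the ball has the largest
heat content and the largest heat trace at every time, see
Luttinger~\cite{Lut} and Bandle~\cite{Ban}. The first of these statements
involves the eigenfunctions, the second the whole spectrum.

Friedman~\cite{Fri} initiated the study of such questions for graphs with
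boundary. For \emph{regular} trees much is known. Pruss~\cite{Pru} derived
a Faber-Krahn inequality from a rearrangement inequality for convolutions,
and Steinerberger~\cite{Ste} proved a P\'olya-Szeg\H{o} inequality for all
exponents~$p$. A heat trace inequality follows from the theorem of
Andriantiana and Wagner~\cite{AW} on spectral moments of the adjacency
matrix.

B{\i}y{\i}ko\u{g}lu and Leydold~\cite{BL} removed the regularity assumption
for the first eigenvalue: among trees with a given degree sequence it is
minimized exactly by the so-called \SLOst-tree. Their work was continued
for unicyclic and bicyclic graphs \cite{ZZZ,ZZ}, for supertrees \cite{WH},
for further classes of trees \cite{LLY}, and for the $p$-Laplacian on
graphs of given order or size \cite{HY}. These results all concern the
first eigenvalue.

In this article we prove the stronger statements for non-regular trees. The
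arguments for regular trees do not carry over directly. There is no
homogeneous ambient tree with reflections, and a large degree now has two
opposite effects: it increases a diagonal entry of the operator, but it
also makes room for more interior neighbors. Our results on the heat
content, the determinant and the $p$-Laplacian hold for all degree
sequences. For the heat trace we need an additional hypothesis, which is a
restriction only if a degree $2$, $3$ or $4$ occurs.

\section{Dirichlet heat kernel and extremal trees}

Let $G(V,E)$ be a finite connected graph. As in \cite{BL}, its
\emph{boundary vertices} are those of degree $1$, and the others form the
set $V_0$ of \emph{interior vertices}. Both sets are assumed to be
non-empty, and functions on $V_0$ are extended by $0$ to the boundary. The
\emph{Dirichlet operator} is
\[
  (\Delta_0(G)f)(v)=\sum_{u\sim v}\bigl(f(v)-f(u)\bigr),\qquad v\in V_0 .
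\]
Its lowest eigenvalue $\lambda(G)$ is positive and simple and has a
positive eigenfunction \cite{Fri}. The \emph{heat content} and the
\emph{heat trace} are
\[
  Q_G(t)=\langle\one,e^{-t\Delta_0(G)}\one\rangle,\qquad
  Z_G(t)=\tr e^{-t\Delta_0(G)} .
\]
For $1<p<\infty$ and $1\le q<\infty$ we also put
\[
  \lambda_{p,q}(G)=\min_{f\ne0}\;
  \|f\|_q^{-p}\sum_{uv\in E}|f(u)-f(v)|^p .
\]
Thus $\lambda_{p,p}$ is the first Dirichlet eigenvalue of the
$p$-Laplacian, and $1/\lambda_{2,1}$ is the torsional rigidity.

Fix the degree sequence $\pi=(d_1,\dots,d_k,1,\dots,1)$ of a tree with $n$
vertices, where $2\le d_1\le\dots\le d_k$. For $1\le a\le k$ write
\[
  [a]=\{1,\dots,a\},\qquad \sigma_a=d_1+\dots+d_a,\qquad
  n_a=\sigma_a-a+2,
\]
and let $\sigma_0=0$ and $n_0=1$. Notice that $n_k=n$.

\begin{definition}[\SLOst-tree \cite{BL}]
The \emph{\SLOst-tree} $G^\ast$ of $\pi$ has vertex set $\{1,\dots,n\}$ and
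root $1$, and the children of $a\in[k]$ are $n_{a-1}+1,\dots,n_a$.
\end{definition}

So $G^\ast$ is built by breadth-first search, with non-decreasing interior
degrees and with the boundary vertices last. We compare it with the class
$\TT_\pi$ of all trees with degree sequence $\pi$, and at the same time
with a larger class.

\begin{definition}
The class $\Tp$ consists of all trees with $n$ vertices and $k$ interior
vertices in which, for every $a\in[k]$, any $a$ interior vertices have
degree sum at least $\sigma_a$.
\end{definition}

For $\pi=(d,\dots,d,d_k,1,\dots,1)$ this is the class $\TT_d^{(n,k)}$ of
\cite{BL}, in which all interior degrees are at least $d$. For $d=2$ it
contains all trees with the given $n$ and $k$, and $G^\ast$ is a comet.
Hence our theorems apply to all three main classes of \cite{BL}.

\begin{problem}
For which quantities, other than $\lambda(G)$, is $G^\ast$ extremal in
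$\Tp$?
\end{problem}

For a function $f$ on $V_0$ let $f\da$ be the function on $[k]$ that takes
the same values in non-increasing order.

\begin{thm}\label{thm:heat}
Let $G\in\Tp$ and $t>0$. For all non-negative $f,h$ on $V_0$,
\begin{equation}\label{eq:riesz}
  \langle h,e^{-t\Delta_0(G)}f\rangle\le
  \langle h\da,e^{-t\Delta_0(G^\ast)}f\da\rangle .
\end{equation}
In particular $Q_G(t)\le Q_{G^\ast}(t)$. In the latter inequality, equality
holds if and only if $G\cong G^\ast$.
\end{thm}

\begin{thm}\label{thm:det}
Let $G\in\Tp$ and $x\le\lambda(G^\ast)$. Then
\[
  \det(\Delta_0(G)-xI)\ge\det(\Delta_0(G^\ast)-xI),
\]
with equality if and only if $G\cong G^\ast$.
\end{thm}

\begin{thm}\label{thm:trace}
Suppose that $\lambda(G^\ast)\ge1$. This holds whenever $d_1\ge5$. Then for
all $G\in\Tp$ and all integers $r\ge0$,
\begin{equation}\label{eq:moments}
  \tr\,(2d_kI-\Delta_0(G))^r\le\tr\,(2d_kI-\Delta_0(G^\ast))^r .
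\end{equation}
For every $t>0$ we have $Z_G(t)\le Z_{G^\ast}(t)$, with equality if and
only if $G\cong G^\ast$.
\end{thm}

\begin{thm}\label{thm:pq}
Let $G\in\Tp$, $1<p<\infty$ and $1\le q<\infty$. Then
$\lambda_{p,q}(G)\ge\lambda_{p,q}(G^\ast)$, with equality if and only if
$G\cong G^\ast$.
\end{thm}

The inequality $\lambda(G)\ge\lambda(G^\ast)$ is the limit $t\to\infty$ of
Theorem~\ref{thm:heat}, and it is also contained in Theorem~\ref{thm:det}.
The case $p=q=2$ of Theorem~\ref{thm:pq} gives the main theorems of
\cite{BL} in full.

\begin{cor}[\cite{BL}]\label{cor:BL}
Up to isomorphism, $G^\ast$ is the only minimizer of $\lambda(G)$ in $\Tp$.
\end{cor}

All proofs start from an isoperimetric inequality for \emph{pairs} of
nested sets. We call $G$ \emph{numbered} if $V_0$ has been identified with
$[k]$, and then set
\[
  c_G(a,b)=\langle\one_{[a]},\Delta_0(G)\one_{[b]}\rangle=c_G(b,a).
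\]
For $a\le b$ this is the number of edges from $[a]$ to $V\setminus[b]$. We
write $c_\ast$ for $c_{G^\ast}$.

\begin{lemma}\label{lem:cut}
For every numbered $G\in\Tp$ and $1\le a\le b\le k$,
\[
  c_G(a,b)\ge(n_a-b)_+=c_\ast(a,b).
\]
\end{lemma}
\begin{proof}
At most $a-1$ edges lie inside $[a]$, so at least $\sigma_a-(a-1)=n_a-1$
edges meet $[a]$. At most $b-1$ of them lie inside $[b]$. In $G^\ast$ the
edges to be counted are those joining the vertices $j$ with $b<j\le n_a$ to
their parents.
\end{proof}

\section{Proof of the Theorems}

We abbreviate $\Delta=\Delta_0(G)$ and $\Delta^\ast=\Delta_0(G^\ast)$. For
a function $f$ on $[k]$ put $f_{k+1}=0$ and $\delta_af=f_a-f_{a+1}$, so
that $f=\sum_a\delta_af\,\one_{[a]}$. We call $f$ \emph{monotone} if all
$\delta_af\ge0$. By Lemma~\ref{lem:cut}, monotone $f$ and $h$ satisfy
\begin{equation}\label{eq:form}
  \langle h,(\Delta-\Delta^\ast)f\rangle
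  =\sum_{a,b}\bigl(c_G(a,b)-c_\ast(a,b)\bigr)\,\delta_ah\,\delta_bf\ge0
\end{equation}
for every numbering of $G\in\Tp$.

\begin{lemma}\label{lem:cone}
If $f$ is monotone and $t\ge0$, then $e^{-t\Delta^\ast}f$ is monotone.
\end{lemma}
\begin{proof}
Put $c_\ast(0,b)=0$. Then $\delta_a(\Delta^\ast f)=\sum_bK_{ab}\,\delta_bf$,
where
\[
  K_{ab}=2c_\ast(a,b)-c_\ast(a-1,b)-c_\ast(a+1,b)\quad\text{for }a<k
\]
and $K_{kb}=c_\ast(k,b)-c_\ast(k-1,b)$. For $i\ge b$ the function
$c_\ast(i,b)=(n_b-i)_+$ is convex and non-increasing in $i$. For $b\ge2$
and $0\le i\le b$ we have $c_\ast(i,b)=(\sigma_i-i+2-b)_+$, which is convex
in $i$ because the $d_i$ are non-decreasing. Hence $K_{ab}\le0$ for
$a\ne b$, and so $e^{-tK}$ has non-negative entries.
\end{proof}

We need a non-linear version of \eqref{eq:form}. An \emph{edge energy} is a
symmetric $C^1$ function $W$ on $[0,\infty)^2$ with $W(0,0)=0$ such that,
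for every $x>0$, the derivative $\omega(x,y)=\partial_xW(x,y)$ is strictly
decreasing in $y$ and satisfies $\omega(x,x)\ge0$. An example is $|x-y|^p$
with $p>1$. Put
\[
  \mathcal{E}_G(f)=\sum_{uv\in E}W(f(u),f(v)).
\]
For a positive monotone $f$ let $J(f)=\{a\in[k]\colon\delta_af>0\}$. The
level sets of $f$ are called \emph{blocks}. They are ordered by decreasing
value of $f$, and the boundary is the last block.

\begin{lemma}[Rearranging]\label{lem:energy}
Let $G\in\Tp$ be numbered and let $f$ be positive and monotone. Then
$\mathcal{E}_G(f)\ge\mathcal{E}_{G^\ast}(f)$, and equality implies
$c_G=c_\ast$ on $J(f)\times J(f)$.
\end{lemma}
\begin{proof}
For $a,b\in[k]$ let
\[
  \mu_{ab}=W(f_a,f_{b+1})+W(f_{a+1},f_b)-W(f_a,f_b)-W(f_{a+1},f_{b+1}).
\]
Then $\mu_{ab}>0$ for $a,b\in J(f)$, and $\mu_{ab}=0$ otherwise. Give all
boundary vertices the number $k+1$. An edge with ends $i<j$ is counted by
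$c_G(a,b)$ exactly if $i\le a,b<j$, and the sum of $\mu_{ab}$ over these
pairs is $2W(f_i,f_j)-W(f_i,f_i)-W(f_j,f_j)$. Therefore
\[
  2\,\mathcal{E}_G(f)=\sum_{a}\deg_G(a)\,W(f_a,f_a)
  +\sum_{a,b}\mu_{ab}\,c_G(a,b).
\]
Since $\omega(x,x)\ge0$, the function $a\mapsto W(f_a,f_a)$ is monotone. As
$\sum_{i\le a}\deg_G(i)\ge\sigma_a$, summation by parts shows that the
first sum is smallest for $G^\ast$. Lemma~\ref{lem:cut} applies to the
second sum.
\end{proof}

The next lemma settles all cases of equality.

\begin{lemma}\label{lem:rigid}
Let $f$ be positive and monotone, $J=J(f)$, and let $W$ be an edge energy.
Suppose that the sums $\Omega_a=\sum_{u\sim a}\omega(f_a,f_u)$, formed in
$G^\ast$, satisfy $\Omega_a=\Omega_{a+1}$ for all $a\in[k]\setminus J$. If
a numbered $G\in\Tp$ has $c_G=c_\ast$ on $J\times J$, then $G\cong G^\ast$.
\end{lemma}
\begin{proof}
We first look at $G^\ast$. If $1\notin J$, we regard $2$ as the parent of
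$1$ and not as its child. Let $a\in[k]\setminus J$, let $x=f_a=f_{a+1}$,
and let $u$ and $u'$ be the parents of $a$ and $a+1$. Then $f_u\ge f_{u'}$.
Let $y\le x$ be the least value of $f$ on the children of $a$. Then
$f\le y$ on the children of $a+1$, and $\omega(x,y)\ge0$. Hence
\begin{align*}
  \Omega_a&\le\omega(x,f_u)+(d_a-1)\,\omega(x,y)\\
  &\le\omega(x,f_{u'})+(d_{a+1}-1)\,\omega(x,y)\le\Omega_{a+1},
\end{align*}
and equality holds throughout. Thus $f=y$ on all children of $a$ and $a+1$.
It follows that the children of all vertices in the block of $a$ lie in one
block. This is a later block, as one sees from the last of these vertices.
So $y<x$ and $\omega(x,y)>0$, whence $d_a=d_{a+1}$. We have shown the
following for $G^\ast$.
\begin{enumerate}
\item[(i)] The degree is constant on each block.
\item[(ii)] The first block is a vertex or an edge, and no other block
  contains an edge.
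\item[(iii)] If an interior block has more than one vertex, then all its
  edges to later blocks end in the same block.
\item[(iv)] Every vertex outside the first block has exactly one neighbor
  in the earlier blocks.
\end{enumerate}

Now we turn to $G$. For $a\in J$ we have $c_G(a,a)=\sigma_a-2(a-1)$, so
$[a]$ is connected in $G$ and has degree sum $\sigma_a$. Each vertex of an
interior block $\{a+1,\dots,a'\}$ therefore has degree at least
$\sigma_{a+1}-\sigma_a=d_{a+1}$. The degree sum of this block is
$\sigma_{a'}-\sigma_a=(a'-a)d_{a+1}$, so the degrees in $G$ and $G^\ast$
agree. The number of edges between two distinct blocks is determined by the
values of $c_G$ on $J\times J$. Hence it is the same in $G$ and $G^\ast$,
and so is the number of edges inside each block. Thus (i)--(iii) hold for
$G$. So does (iv), because $G$ is a tree and the sets $[a]$, $a\in J$, are
connected.

By (i)--(iv), the number of neighbors that a vertex of a block $P$ has in a
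later block $P'$ depends only on $P$ and $P'$, and it is the same in both
trees. An isomorphism can now be built block by block.
\end{proof}

The determinant, too, is the minimum of an energy. The following formula is
the Gaussian case of the Bethe variational principle, which is exact on
trees (see e.g.\ \cite{WJ}). For $\xi\ge0$ let
\[
  \psi(\xi)=\max_{0\le\rho<1}\bigl(2\rho\xi+\log(1-\rho^2)\bigr).
\]
The maximum is attained at $\rho(\xi)=2\xi/(1+\sqrt{1+4\xi^2})$, which is
increasing in $\xi$, and $\psi'=2\rho$. Hence
\begin{equation}\label{eq:W}
  W(x,y)=x^2+y^2-\psi(xy)
\end{equation}
is an edge energy, with $\omega(x,y)=2x-2y\rho(xy)$.

\begin{proposition}\label{prop:bethe}
Let $G$ be a tree, $x<\lambda(G)$, and $W$ as in \eqref{eq:W}. Then
\[
  \log\det(\Delta-xI)=\min_{f>0}\Bigl(\mathcal{E}_G(f)
  -\sum_{v\in V_0}\bigl(xf_v^2+2\log f_v+1\bigr)\Bigr).
\]
\end{proposition}
\begin{proof}
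Let $M=\Delta-xI$ and let $\Sigma$ be positive definite. Applying
$y-1\ge\log y$ to the eigenvalues of $M\Sigma$ gives
\begin{equation}\label{eq:gauss}
  \tr(M\Sigma)-\log\det\Sigma-|V_0|\ge\log\det M,
\end{equation}
with equality for $\Sigma=M^{-1}$. Given $f>0$ and numbers
$\rho_e\in[0,1)$ on the edges between interior vertices, let
$\Sigma_{uv}=f_uf_v\prod\rho_e$, the product being taken over the path from
$u$ to $v$. Let $u$ be a leaf of the tree induced by $V_0$, with neighbor
$v$. Subtracting $\rho_{uv}f_u/f_v$ times row and column $v$ from row and
column $u$ leaves there only the diagonal entry $f_u^2(1-\rho_{uv}^2)$. By
induction $\Sigma$ is positive definite and
$\det\Sigma=\prod f_v^2\prod(1-\rho_e^2)$. If we insert this $\Sigma$ into
the left side of \eqref{eq:gauss} and minimize over the $\rho_e$, we obtain
the expression in the proposition.

It remains to show that $N=M^{-1}$ has this form. It is positive definite,
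and its entries are positive because $M$ is irreducible with non-positive
off-diagonal entries. Suppose that $v$ separates $u$ from $w$. Columns $v$
and $w$ of $N$ both solve $My=0$ on the component of $G-v$ that contains
$u$, and on this component a solution is determined by $y(v)$. Hence
$N_{uw}N_{vv}=N_{uv}N_{vw}$, and we can take $f_v=\sqrt{N_{vv}}$ and
$\rho_{uv}=N_{uv}/(f_uf_v)$.
\end{proof}

For the heat trace there is no single function to be rearranged, and we
rearrange branches instead. The idea of passing majorization of closed-walk
counts up through the levels of a tree comes from \cite{AW}. Exchange
conditions like (E) below are used in \cite{ARW} to identify greedy trees.
The new point is inequality \eqref{eq:decay}, which shows that an
additional child costs more than it gains.

From here to the end of Lemma~\ref{lem:shift} we assume that
\begin{equation}\label{eq:H}
  \lambda(G)\ge1\quad\text{for all }G\in\Tp .
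\end{equation}
Let $\kappa=2d_k$. In $\Tp$ all degrees are at most $d_k$, so all Dirichlet
eigenvalues are at most $\kappa$.

Deleting an edge of a tree leaves two \emph{branches} $A$ and $B$, rooted
at the ends of the edge, and we write $A\circ B$ for the tree. Vertices
keep their degrees, and $\Delta_0(B)$ is the principal submatrix belonging
to the interior vertices in $B$. A branch is \emph{trivial} if its root is
a boundary vertex. Otherwise its root has some degree $m_B+1\ge2$, and
deleting the root leaves $m_B$ branches, the \emph{children} of $B$. A
\emph{forest} is a finite list of branches. A forest or a branch is
\emph{admissible} if the multiset of its interior degrees is contained in
that of some tree in $\Tp$.

We use formal power series in $z$. We write $\phi\succeq\chi$ if all
coefficients of $\phi-\chi$ are non-negative, and $\phi\ge\chi$ if
$\phi=\chi$ or the first non-zero coefficient of $\phi-\chi$ is positive.
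The second order is total and extends the first. For a non-trivial branch
$B$ with root $v$ put $M_B=\kappa I-\Delta_0(B)$ and
\[
  g_B=\sum_{r\ge0}(M_B^r)_{vv}\,z^{r+1},\qquad
  \ell_B=-\log\det(I-zM_B)=\sum_{r\ge1}\frac{\tr M_B^r}{r}\,z^r .
\]
For trivial $B$ let $g_B=\ell_B=0$. Define $\ell_G$ for a tree $G$ by the
same formula, and $\ell_F=\sum_{B\in F}\ell_B$ for a forest $F$. Let $S_B$
be the sum of $g_C$ over the children $C$ of $B$. With $s=z^{-1}-\kappa$
put
\[
  \Gamma(m,S)=\frac1{s+m+1-S}=\frac{z}{1-z(\kappa-m-1+S)} .
\]
For $m<\kappa$ and $S\succeq0$ this series is $\succeq0$ and increases with
$S$ in the order $\succeq$. Taking Schur complements we find
\begin{gather}
  g_B=\Gamma(m_B,S_B),\qquad
  \ell_B=\log(g_B/z)+\sum_{C\text{ child of }B}\ell_C,\label{eq:rec}\\
  \ell_{A\circ B}=\ell_A+\ell_B-\log(1-g_Ag_B),\label{eq:edge}\\
  \ell_G=\ell_F-\log\Bigl(1-z\Bigl(\kappa-\deg v+\sum_{B\in F}g_B\Bigr)\Bigr),
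  \label{eq:vertex}
\end{gather}
where in \eqref{eq:vertex} $v\in V_0$ and $F$ is the forest $G-v$. Notice
that $g_B=z+(\kappa-m_B-1)z^2+\cdots$. So for non-trivial branches
$m_A<m_B$ implies $g_A>g_B$.

\begin{lemma}\label{lem:decay}
Every non-trivial admissible branch $B$ satisfies
\begin{equation}\label{eq:decay}
  (m_B-S_B)\,g_B\succeq0 .
\end{equation}
\end{lemma}
\begin{proof}
Join $B$ to a trivial branch. Then turn boundary vertices, one at a time,
into interior vertices of the missing degrees. This shows that
$\Delta_0(B)$ is a principal submatrix of $\Delta_0(G)$ for some $G\in\Tp$.
By \eqref{eq:H} its eigenvalues $\nu_j$ lie in $[1,\kappa]$. By the
spectral theorem $g_B=\sum_jw_j/(s+\nu_j)$ with $w_j\ge0$ and $\sum w_j=1$.
Hence
\[
  (m_B-S_B)g_B=1-(s+1)g_B
  =\sum_j\frac{w_j(\nu_j-1)\,z}{1-(\kappa-\nu_j)z}\succeq0.\qedhere
\]
\end{proof}

A forest $F'$ \emph{dominates} a forest $F$ with the same number of
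branches if $\ell_{F'}\succeq\ell_F$ and if, for all $r$ and $j$, the sum
of the $j$ largest $z^r$-coefficients of the series $g_B$ is at least as
large for $F'$ as for $F$. The domination is \emph{strict} if
$\ell_{F'}\ne\ell_F$. Domination is transitive, and it is preserved when
the same branches are added to both forests. A \emph{chain} is a forest
that can be listed as $(C_1,\dots,C_N)$ with
$g_{C_1}\succeq\dots\succeq g_{C_N}$.

\begin{lemma}[Switching of branches]\label{lem:switch}
Let $A$ and $B$ be non-trivial admissible branches and $F$ the forest of
their $N=m_A+m_B$ children. Let $F'=(C_1,\dots,C_N)$ be an admissible chain
that dominates $F$, and let $1\le m\le\min(m_A,m_B)$. Let $A'$ be the
branch with children $C_1,\dots,C_m$ and $B'$ the branch with children
$C_{m+1},\dots,C_N$.
\begin{enumerate}
\item[(a)] We have $g_{A'}\succeq g_A$ and $g_{A'}\succeq g_B$, the pair
  $(A',B')$ dominates $(A,B)$, and
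  $\ell_{A'\circ B'}\succeq\ell_{A\circ B}$.
\item[(b)] If $\ell_{A'}+\ell_{B'}=\ell_A+\ell_B$ or
  $\ell_{A'\circ B'}=\ell_{A\circ B}$, then $\ell_{F'}=\ell_F$ and
  $g_{A'}\in\{g_A,g_B\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the chain $F'$ dominates $F$,
\[
  S_{A'}+S_{B'}\succeq S_A+S_B,\qquad
  S_{A'}\succeq\frac m{m_A}S_A,\qquad S_{A'}\succeq\frac m{m_B}S_B .
\]
Let $T_1$ be the coefficientwise minimum of $S_{A'}$ and $S_A+S_B$, and let
$T_2=S_A+S_B-T_1$. Then $0\preceq T_1\preceq S_{A'}$ and
$0\preceq T_2\preceq S_{B'}$. Thus $\gamma_1=\Gamma(m,T_1)$ and
$\gamma_2=\Gamma(N-m,T_2)$ satisfy $0\preceq\gamma_1\preceq g_{A'}$ and
$0\preceq\gamma_2\preceq g_{B'}$. The series $\alpha=1-g_A/\gamma_1$ and
$\beta=1-g_B/\gamma_1$ have no constant term. By Lemma~\ref{lem:decay},
\[
  \alpha=\Bigl(T_1-\frac m{m_A}S_A\Bigr)g_A
  +\Bigl(1-\frac m{m_A}\Bigr)(m_A-S_A)\,g_A\succeq0,
\]
and likewise $\beta\succeq0$. So $\gamma_1-g_A=\alpha\gamma_1\succeq0$ and
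$\gamma_1-g_B=\beta\gamma_1\succeq0$. From
$1/\gamma_1+1/\gamma_2=1/g_A+1/g_B$ we get
\[
  \gamma_1\gamma_2=\frac{g_Ag_B}{1-\alpha\beta},\qquad
  \gamma_1+\gamma_2=\frac{g_A+g_B}{1-\alpha\beta}\succeq g_A+g_B .
\]
This proves the assertions of (a) that concern the series $g$. Next let
\[
  R=(\ell_{F'}-\ell_F)+\log(g_{A'}/\gamma_1)+\log(g_{B'}/\gamma_2).
\]
Each of the three terms is $\succeq0$; for example, the second one equals
$-\log(1-(S_{A'}-T_1)\gamma_1)$. By \eqref{eq:rec} and \eqref{eq:edge},
\begin{align*}
  \ell_{A'}+\ell_{B'}-\ell_A-\ell_B&=R-\log(1-\alpha\beta),\\
  \ell_{A'\circ B'}-\ell_{A\circ B}
  &=R+\log\frac{1-\gamma_1\gamma_2}{1-g_{A'}g_{B'}}
    -\log\Bigl(1-\frac{\alpha\beta}{1-g_Ag_B}\Bigr).
\end{align*}
Every term on the right, taken with its sign, is $\succeq0$. This completes
(a). If one of the two differences vanishes, then $R=0$ and
$\alpha\beta=0$. Hence $\ell_{F'}=\ell_F$ and
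$g_{A'}=\gamma_1\in\{g_A,g_B\}$.
\end{proof}

An admissible forest is \emph{saturated} if no forest with the same
interior degrees strictly dominates it. Sublists of a saturated forest are
saturated. By finiteness, every admissible forest is dominated by a
saturated one with the same interior degrees. Similarly, $G\in\Tp$ is
\emph{maximal} if no tree $G'$ with the same degree sequence has
$\ell_{G'}\succeq\ell_G$ and $\ell_{G'}\ne\ell_G$.

\begin{lemma}\label{lem:sat}
\textup{(a)} Every saturated forest is a chain.

\textup{(b)} Let $A,B$ be non-trivial branches such that $(A,B)$ is
saturated or $A\circ B$ is maximal. Then $g_A$ and $g_B$ are comparable
under $\succeq$, and the forest $F$ of the children of $A$ and $B$ is
saturated. If $g_A\ge g_B$, then $g_C\ge g_D$ for all children $C$ of $A$
and $D$ of $B$.
\end{lemma}
\begin{proof}
We use induction on the number of interior vertices. Statement (a) follows
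by applying (b) to all pairs of non-trivial branches of the forest.

For (b), let $F'$ be any saturated forest that dominates $F$ and has the
same interior degrees. By induction it is a chain. Apply
Lemma~\ref{lem:switch} with $m=\min(m_A,m_B)$. The degrees are preserved,
so part (b) of that lemma applies and $\ell_{F'}=\ell_F$. As $F'$ was
arbitrary, $F$ is saturated, and we may take $F'=F$. Now $g_{A'}$ equals
one of $g_A,g_B$ and is $\succeq$ both, so these are comparable. If
$g_A\ge g_B$, then $g_{A'}=g_A$, and \eqref{eq:rec} gives $m=m_A$ and
$S_{A'}=S_A$. Thus the series of the children of $A$ have the same sum as
the $m_A$ largest series of $F$, and so they are the $m_A$ largest.
\end{proof}

\begin{lemma}\label{lem:max}
A maximal tree $G$ is the \SLOst-tree of its degree sequence.
\end{lemma}
\begin{proof}
Any two disjoint non-trivial branches $A,B$ of $G$ satisfy the hypothesis
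of Lemma~\ref{lem:sat}(b). To see this we use induction on the distance of
their roots. If it is $1$, then $G=A\circ B$. If it is $2$, then $(A,B)$ is
saturated by \eqref{eq:vertex} and the maximality of $G$. Otherwise $A$ and
$B$ are children of two disjoint branches with closer roots, and so they
belong to a saturated forest. Consequently:
\begin{enumerate}
\item[(E)] If $A,B$ are disjoint non-trivial branches of $G$ with
  $g_A\ge g_B$, then $g_C\ge g_D$ for all children $C$ of $A$ and $D$ of
  $B$.
\end{enumerate}
Let $\dep(B)$ be the distance from the root of $B$ to the nearest boundary
vertex in $B$. By (E) and induction, $g_A\ge g_B$ implies
$\dep(A)\ge\dep(B)$ for all disjoint branches.

Direct each edge towards the end whose branch has the larger series $g$,
breaking ties arbitrarily. Suppose that two edges leave a vertex $v$, and
let $A$ and $B$ be the branches they point to. Both are non-trivial. As $B$
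is a child of the branch complementary to $A$, (E) gives $g_C\ge g_B$ for
all children $C$ of $A$. Hence $\dep(A)>\dep(B)$, and by symmetry
$\dep(B)>\dep(A)$, which is absurd. Therefore all edges are directed
towards one vertex $o$. It is interior, since no edge points to a boundary
vertex.

Root $G$ at $o$. For $v\ne o$ let $g_v$ and $S_v$ be the series of the
branch formed by $v$ and its descendants. If $c$ is an interior child of a
vertex $v$, then the direction of the edge $vc$ and (E) show that
\begin{enumerate}
\item[(i)] $\deg v\le\deg c$, and $g_x\ge g_y$ for all children $x\ne c$
  of $v$ and all children $y$ of $c$.
\end{enumerate}
We claim that also
\begin{enumerate}
\item[(ii)] $g_v\ge g_c$ whenever $c$ is a child of $v\ne o$.
\end{enumerate}
This is clear if $c$ is a boundary vertex or if $\deg v<\deg c$. Otherwise
$\deg v=\deg c$. By (i) and induction from the boundary, $g_x\ge g_y$ for
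all children $x$ of $v$ and $y$ of $c$. So $S_v\ge S_c$ and
$g_v-g_c=g_vg_c(S_v-S_c)\ge0$.

List the vertices by breadth-first search from $o$, taking the children of
each vertex in non-increasing order of $g$. We show by induction along the
list that $g_x\ge g_y$ for consecutive vertices $x,y\ne o$. We may assume
that their parents $v,w$ are different, so that $v$ precedes $w$. If $v$ is
not an ancestor of $w$, then $g_v\ge g_w$ by induction and (E) applies.
Otherwise let $y'$ be the grandchild of $v$ on the path to $y$. Then
$g_x\ge g_{y'}\ge g_y$ by (i) and (ii).

Hence the boundary vertices come last in the list and the interior degrees
are non-decreasing; for $o$ this follows from (i).
\end{proof}

\begin{lemma}[Shifting]\label{lem:shift}
For every $G\in\Tp$ there is a tree $G'\in\TT_\pi$ with
$\ell_{G'}\succeq\ell_G$.
\end{lemma}
\begin{proof}
Let $e_1\le\dots\le e_k$ be the interior degrees of $G\notin\TT_\pi$. Let
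$i$ be the first index with $e_i\ne d_i$, and $j$ the first index after $i$
with $e_1+\dots+e_j=\sigma_j$. Then $e_i>d_i$, $e_j<d_j$, and
$e_{j+1}\ge d_{j+1}$ if $j<k$. Replace $e_i$ by $e_i-1$ and $e_j$ by
$e_j+1$. The new sequence is non-decreasing, its partial sums are still at
least $\sigma_a$, and its sum of squares is larger. So it suffices to find
a tree $G'$ with these degrees and $\ell_{G'}\succeq\ell_G$, and then to
iterate.

Let $A,B$ be the disjoint branches rooted at the two vertices of degrees
$e_i,e_j$. Apply Lemma~\ref{lem:switch} with $m=m_A-1$ and with a saturated
$F'$ that dominates $F$ and has the same interior degrees. We get a pair
$(A',B')$ that dominates $(A,B)$ and in which the degrees have changed as
required. If the roots of $A$ and $B$ are adjacent, take $G'=A'\circ B'$.
If they have a common neighbor, replace $A,B$ by $A',B'$ and use
\eqref{eq:vertex}.

Otherwise $A$ and $B$ are children of disjoint branches $A_1$ and $B_1$
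with closer roots. In the forest of the children of $A_1$ and $B_1$ replace
$A,B$ by $A',B'$. The result is admissible, and we pass to a saturated
forest with the same interior degrees that dominates it. Now
Lemma~\ref{lem:switch} with $m=\min(m_{A_1},m_{B_1})$ gives a pair that
dominates $(A_1,B_1)$, again with the required change of degrees. We repeat
this step until the roots have distance at most $2$.
\end{proof}

We can now prove the theorems, beginning with the one that contains
Corollary~\ref{cor:BL}.

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
Take a minimizer $f$ for $G$. Passing to $|f|$ we may assume $f\ge0$. Then
$f>0$ on $V_0$: otherwise $f$ vanishes at an interior vertex with a
positive neighbor, and a slight increase at this vertex lowers the
quotient. Number $G$ so that $f$ is monotone. Lemma~\ref{lem:energy} with
$W=|x-y|^p$ gives the inequality. In case of equality $c_G=c_\ast$ on
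$J(f)\times J(f)$, and $f$ is a minimizer for $G^\ast$. Then $\Omega_a$ is
a constant multiple of $f_a^{q-1}$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
First let $d_1\ge5$. For a vertex $v$ of $G^\ast$ with child $c$ use
$2f_vf_c\le\frac12f_v^2+2f_c^2$. This gives
\[
  \langle f,\Delta^\ast f\rangle\ge
  \sum_a\Bigl(d_a-2-\frac{d_a-1}2\Bigr)f_a^2\ge\langle f,f\rangle,
\]
so that $\lambda(G^\ast)\ge1$.

Now assume $\lambda(G^\ast)\ge1$. Then \eqref{eq:H} holds by
Corollary~\ref{cor:BL}. By Lemma~\ref{lem:shift} and finiteness there is a
maximal $G'\in\TT_\pi$ with $\ell_{G'}\succeq\ell_G$. By
Lemma~\ref{lem:max}, $G'\cong G^\ast$. This is \eqref{eq:moments}. The heat
trace inequality follows from
\[
  Z_G(t)=e^{-\kappa t}\sum_{r\ge0}\frac{t^r}{r!}\,\tr\,(\kappa I-\Delta)^r .
\]
Equality for one $t>0$ forces equality in \eqref{eq:moments} for all $r$.
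Then the spectra agree, and $G\cong G^\ast$ by Corollary~\ref{cor:BL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For $x=\lambda(G^\ast)$ the claim follows from Corollary~\ref{cor:BL}. Let
$x<\lambda(G^\ast)\le\lambda(G)$. Take a minimizer $f$ in
Proposition~\ref{prop:bethe} and number $G$ so that $f$ is monotone.
Lemma~\ref{lem:energy} with the energy \eqref{eq:W} gives the inequality.
In case of equality $c_G=c_\ast$ on $J(f)\times J(f)$, and $f$ is a
minimizer for $G^\ast$. Then $\Omega_a=2xf_a+2/f_a$, and
Lemma~\ref{lem:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
For $0\le\tau\le t$ let
\[
  u(\tau)=e^{-\tau\Delta}f,\qquad w(\tau)=e^{-(t-\tau)\Delta^\ast}h\da,
  \qquad\Phi(\tau)=\langle w(\tau),u(\tau)\da\rangle .
\]
Then $u(\tau)\ge0$, and $w(\tau)$ is monotone by Lemma~\ref{lem:cone}. The
entries of $u$ are entire functions of $\tau$. So $[0,t]$ splits into
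finitely many intervals, on each of which one numbering of $G$ makes $u$
monotone. Inside such an interval \eqref{eq:form} gives
\begin{equation}\label{eq:Phi}
  \Phi'(\tau)=-\langle w(\tau),(\Delta-\Delta^\ast)u(\tau)\rangle\le0 .
\end{equation}
As $\Phi$ is continuous, $\langle h,u(t)\rangle\le\Phi(t)\le\Phi(0)$. This
is \eqref{eq:riesz}.

Now let $f=h=\one$ and suppose that $Q_G(t)=Q_{G^\ast}(t)$. Put
$u^\ast(\tau)=e^{-\tau\Delta^\ast}\one$, so that $w(\tau)=u^\ast(t-\tau)$.
Then $\Phi$ is constant and equals $\langle w(\tau),u^\ast(\tau)\rangle$.
Let $J$ be the set of all $a$ for which $\delta_au^\ast$ does not vanish
identically; it contains $k$. By analyticity we can fix $\tau$ inside one
of the above intervals such that $J(u^\ast(\tau))=J(w(\tau))=J$.

Let $U_a$ and $U_a^\ast$ be the sums of the $a$ largest values of $u(\tau)$
and $u^\ast(\tau)$. Inequality \eqref{eq:riesz}, with an indicator function
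for $h$, shows that $U_a\le U_a^\ast$. Since
$\sum_a\delta_aw(\tau)\,(U_a^\ast-U_a)=0$, we have $U_a=U_a^\ast$ for
$a\in J\cup\{0\}$. Between consecutive elements of this set $U$ is concave
and $U^\ast$ is affine. So $U=U^\ast$, that is, $u(\tau)\da=u^\ast(\tau)$.
Now $\Phi'(\tau)=0$, \eqref{eq:Phi} and \eqref{eq:form} give $c_G=c_\ast$
on $J\times J$. Apply Lemma~\ref{lem:rigid} to $u^\ast(\tau)$ with
$W=(x-y)^2/2$. Its hypothesis holds because
$\Omega_a-\Omega_{a+1}=-\frac{d}{d\tau}\delta_au^\ast=0$ for $a\notin J$.
\end{proof}

\section{Further Results}

One would like to drop the hypothesis $\lambda(G^\ast)\ge1$ from
Theorem~\ref{thm:trace}. We have not been able to do so, and we know no
counterexample. Our proof breaks down at \eqref{eq:decay}, which is false
for a branch with an eigenvalue below $1$. For arbitrary $\pi$ we have the
following substitute.

\begin{cor}
Let $G\in\Tp$ and $G\not\cong G^\ast$. Then
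\[
  \int_0^\infty\bigl(Z_{G^\ast}(t)-Z_G(t)\bigr)\,e^{xt}\,\frac{dt}t>0
  \qquad\text{for all }x<\lambda(G^\ast),
\]
and $Z_G(t)<Z_{G^\ast}(t)$ for all sufficiently small and all sufficiently
large $t>0$.
\end{cor}
\begin{proof}
By Frullani's formula the integral equals
$\log\det(\Delta-xI)-\log\det(\Delta^\ast-xI)$, which is positive by
Theorem~\ref{thm:det}. As $x\to-\infty$, the integral has the sign of the
first non-zero Taylor coefficient of $Z_{G^\ast}-Z_G$ at $0$. For large $t$
use Corollary~\ref{cor:BL}.
\end{proof}

The method of Lemma~\ref{lem:cut} is not confined to trees. Let now
$\pi=(d_1,\dots,d_k,1,\dots,1)$, with $2\le d_1\le\dots\le d_k$, be the
degree sequence of a connected unicyclic graph with non-empty boundary. Let
$\mathcal{U}_\pi$ be the class of all such graphs with this degree
sequence, and let $m$ be the number of entries equal to $2$. Zhang, Zhang
and Zhang \cite{ZZZ} define a graph $U^\ast\in\mathcal{U}_\pi$ in three
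cases.
\begin{enumerate}
\item[(1)] If $m\le2$, put $(e_1,\dots,e_k)=(d_1,\dots,d_k)$. Start with a
  triangle on $1,2,3$. For $a=1,\dots,k$ in turn attach new vertices,
  numbered consecutively, to $a$ until it has degree $e_a$.
\item[(2)] If $m\ge3$ and $d_{m+1}=3$, do the same with
  \[(e_1,\dots,e_k)=(2,2,3,2,\dots,2,d_{m+2},\dots,d_k).\]
\item[(3)] If $m\ge3$ and $d_{m+1}\ge4$, identify a vertex of a cycle of
  length $m+1$ with the root of the \SLOst-tree with interior degrees
  $d_{m+1}-2,d_{m+2},\dots,d_k$.
\end{enumerate}
They proved for $m=0$ that $U^\ast$ is the unique minimizer of $\lambda(G)$
in $\mathcal{U}_\pi$, and they conjectured the same for $m>0$ in all three
cases \cite[Conjecture~5.3]{ZZZ}.

\begin{thm}\label{thm:uni}
In cases \textup{(1)} and \textup{(2)}, $U^\ast$ is up to isomorphism the
only minimizer of $\lambda(G)$ in $\mathcal{U}_\pi$. In case \textup{(3)}
the conjecture is false: for $\pi=(2,\dots,2,4,4,1,1,1,1)$ and all
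sufficiently large $m$, the graph $U^\ast$ is not a minimizer.
\end{thm}
\begin{proof}
Consider cases (1) and (2), and let $c_\ast$ and $\Delta^\ast$ now refer to
$U^\ast$. In a unicyclic graph $a\ge2$ vertices span at most
$\varepsilon_a$ edges, where $\varepsilon_2=1$ and $\varepsilon_a=a$ for
$a\ge3$. As in Lemma~\ref{lem:cut}, every numbered $G\in\mathcal{U}_\pi$
satisfies
\[
  c_G(1,b)\ge(d_1+1-b)_+,\qquad
  c_G(a,b)\ge(\sigma_a-\varepsilon_a-\varepsilon_b)_+\quad(2\le a\le b).
\]
For $U^\ast$ these are equalities, except possibly in case (2) for
$3\le a\le m$. There $c_\ast(a,a)=1$ and $c_\ast(a,b)=0$ for $b>a$. As $G$
is connected, we get $c_G\ge c_\ast$ everywhere. Let $f$ be the positive
eigenfunction of $G$, and number $G$ so that $f$ is monotone. Then
\eqref{eq:form} gives $\lambda(G)\ge\lambda(U^\ast)$.

Suppose that equality holds. Then $\Delta f=\Delta^\ast f$, and
\eqref{eq:form} with $h=\one_{[a]}$ for all $a$ shows that
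$\Delta\one_{[b]}=\Delta^\ast\one_{[b]}$ for all $b\in J(f)$. The same
applies with $G$ replaced by $U^\ast$, renumbered arbitrarily within the
blocks of $f$. So these functions are constant on interior blocks. Hence
the number of neighbors that a vertex of an interior block $P$ has in a
block $P'\ne P$ depends only on $P$ and $P'$, and it is the same in $G$ and
$U^\ast$.

Suppose that $3$ lies in a block with last vertex $b\ge4$. In $U^\ast$ the
vertex $b$ has $e_b-1$ neighbors in later blocks. The vertex $3$ has fewer,
namely at most $e_3-2$ in case (1) and none in case (2). This is
impossible, so $3\in J(f)$. Now $c_G(3,3)=c_\ast(3,3)$, which is
$\sigma_3-6$ in case (1) and $1$ in case (2). This forces $[3]$ to be a
triangle in $G$. In $U^\ast$ every vertex $a\ge4$ has exactly one neighbor
with a smaller number. For the first vertex of a block this neighbor lies
in an earlier block, and hence the same holds for all vertices of the
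block. So the blocks outside $[3]$ contain no edge of $U^\ast$ and, by
counting edges, no edge of $G$. An isomorphism can again be built block by
block.

For the counterexample define $U_L$, $L\in\{0,1\}$, as follows. A vertex
$w$ of degree $4$ lies on a cycle of length $N=m+1-2L$ and carries two
branches. Each begins with a path of $L$ vertices of degree $2$. The first
then ends in a boundary vertex, the second in a vertex of degree $4$ with
three boundary neighbors. Both graphs belong to $\mathcal{U}_\pi$, and
$U_0=U^\ast$. Between $w$ and the boundary the two branches have electrical
resistances $R_1=L+1$ and $R_2=L+\frac43$. Let $1/R=1/R_1+1/R_2$.

Write $\lambda(U_L)=2-2\cos\theta$ and $\varpi=3.14159\ldots$. Comparison
with the path obtained by deleting $w$ from the cycle gives
$0<\theta<\varpi/N$. By symmetry the eigenfunction $f$ equals
$\cos(\theta(j-N/2))$ at the $j$-th vertex of the cycle, where $w$
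corresponds to $j=0$ and $j=N$. The two branches do not depend on $m$, so
at the root $v$ of the $i$-th branch $B_i$ we have
\[
  f(v)/f(w)=\bigl((\Delta_0(B_i)-\lambda(U_L)I)^{-1}\bigr)_{vv}
  =1-1/R_i+O(\theta^2).
\]
The eigenvalue equation at $w$ becomes
$2\sin\theta\,\tan(N\theta/2)=1/R+O(\theta^2)$. Thus
$\varpi-N\theta=4R\theta+O(\theta^3)$, that is,
\[
  \varpi/\theta=N+4R+O(m^{-2}).
\]
Now $N+4R$ equals $m+\frac{23}7$ for $L=0$ and $m+\frac{43}{13}$ for $L=1$.
Since $\frac{43}{13}>\frac{23}7$, we have $\lambda(U_1)<\lambda(U_0)$ for
large $m$.
\end{proof}

\begin{remark}
For these degree sequences no graph in $\mathcal{U}_\pi$ maximizes the heat
content at all times, so Theorem~\ref{thm:heat} does not extend to all
unicyclic degree sequences. Indeed, let $b=\Delta\one$ count the boundary
neighbors of each interior vertex. Then
\[
  Q_G(t)=k-4t+\tfrac12t^2\langle b,b\rangle
  -\tfrac16t^3\langle b,\Delta b\rangle+O(t^4).
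\]
We have $\langle b,b\rangle\le10$, with equality exactly if $b(v)=3$ and
$b(u)=1$ for two vertices $v,u$. In that case
$\langle b,\Delta b\rangle\ge38$ unless $u\sim v$. If $u\sim v$, then
connectivity forces $G\cong U_0$, and $\langle b,\Delta b\rangle=34$. So
$U_0$ is the only maximizer for small $t$, whereas
$Q_{U_1}(t)>Q_{U_0}(t)$ for large $t$.
\end{remark}

\end{document}
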